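\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textbf{Deleting the edges of an interval from a Cohen--Macaulay poset}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{{\mathbf k}}
\def\rank{{\rm rank}}
\def\NC{{\rm NC}}
\def\sm{\smallsetminus}
\def\wH{\widetilde{H}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}[1][Proof]{\noindent\emph{#1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis and Kallipoliti proved that the proper part of a Gorenstein*
lattice stays Cohen--Macaulay when the cover relations within a closed
interval are deleted. Their theorem is extended to a class of lattices
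which is the largest possible among classes of relatively atomic lattices
closed under taking pyramids. For face lattices of polytopes, geometric
lattices and noncrossing partition lattices of all finite types, the
resulting posets are shown to be vertex decomposable. The edgewise
Cohen--Macaulay connectivity is computed for posets of injective words and
for Gorenstein* posets whose intervals of rank three are lattices. The three
questions posed by Athanasiadis and Kallipoliti are answered.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Many Cohen--Macaulay posets remain so after large parts of them are removed.
Geometric lattices, for instance, tolerate the removal of a chain or of a
principal filter \cite{Ba82, WW86}. Athanasiadis and Kallipoliti \cite{AK18}
began the study of what happens when cover relations are removed instead of
elements.

For a closed interval $I$ of a finite poset $P$, let $P \ominus I$ be the
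poset on the same ground set whose cover relations are those of $P$ not lying
within $I$. Following \cite{AK18}, a Cohen--Macaulay poset $P$ of rank
$d \ge k-1$ is \emph{edgewise $k$-Cohen--Macaulay} if $P \ominus I$ is
Cohen--Macaulay of rank $d$ whenever $\rank(I) < k$. The largest such $k$ is
the \emph{edgewise Cohen--Macaulay connectivity} of $P$; when it equals $d+1$,
the poset is \emph{edgewise strongly Cohen--Macaulay}. The main theorem of
\cite{AK18} states that the proper part $\overline{L}$ of a Gorenstein* lattice
$L$ has this property.

Our first result weakens both hypotheses of that theorem. Let $\widehat{P}$
be $P$ with a minimum and a maximum adjoined. We call a Cohen--Macaulay poset
$P$ \emph{resilient} if, for all $u < c < v$ in $\widehat{P}$, the posets
\[ (u,v) \sm [c,v) \qquad \mbox{and} \qquad (u,v) \sm (u,c] \]
have no reduced homology in degrees less than the rank of $(u,v)$. Borrowing
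a term from metric graph theory, we call a closed interval $I \subseteq P$
\emph{gated} if its intersection with each closed interval of $\widehat{P}$
is empty or a closed interval. Gorenstein* posets are resilient, and all
closed intervals are gated if $\widehat{P}$ is a lattice. We write $B_n$ for
the Boolean lattice of rank $n$, so that $L \times B_1$ is the pyramid over $L$.

\begin{theorem} \label{thm:main}
{\rm (a)} If $P$ is resilient and $I \subseteq P$ is a gated interval, then
$P \ominus I$ is Cohen--Macaulay of the same rank as $P$.

{\rm (b)} The following are equivalent for a graded, relatively atomic
lattice $L$ of positive rank:
\begin{itemize}
\itemsep=0pt
\item[{\rm (i)}] $\overline{L}$ is resilient;
\item[{\rm (ii)}] $\overline{L \times B_n}$ is edgewise strongly
Cohen--Macaulay for every $n \ge 0$;
\item[{\rm (iii)}] $\overline{L \times B_1}$ is edgewise strongly
Cohen--Macaulay.
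\end{itemize}
\end{theorem}

The proof in \cite{AK18} uses duality in a homology sphere. Ours adds one
vertex at a time, and so gives a stronger conclusion for the principal
examples.

\begin{theorem} \label{thm:vd}
Let $L$ be the face lattice of a convex polytope, a geometric lattice, or the
noncrossing partition lattice of a finite Coxeter group. Then $\overline{L}$
is resilient and, for every closed interval $I \subseteq \overline{L}$, the
poset $\overline{L} \ominus I$ is vertex decomposable, hence shellable, of
the same rank as $\overline{L}$.
\end{theorem}

This answers Questions~5.1 and~5.2 of \cite{AK18} affirmatively and solves
the problem, raised there, of finding the edgewise connectivity of noncrossing
partition lattices. Shellability was obtained by Kallipoliti for Boolean and
cubical lattices, as reported in \cite[Section~5]{AK18}. For geometric
lattices, and for noncrossing partitions of types $A$ and $B$, the best
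earlier result known to us is that the connectivity is at least two (in
positive rank); it comes from double Cohen--Macaulayness \cite{Ba82, KK11}
and \cite[Proposition~3.4]{AK18}.

For Gorenstein* posets, the next theorem shows how much of the lattice
property is needed.

\begin{theorem} \label{thm:goren}
Let $P$ be a Gorenstein* poset and $1 \le k \le \rank(P)+1$. If all closed
intervals of $P$ of rank less than $k$ are gated, then $P$ is edgewise
$k$-Cohen--Macaulay. The converse holds if the closed intervals of $P$ of rank
three are lattices. Under this assumption, $P$ is edgewise strongly
Cohen--Macaulay if and only if all closed intervals of $\widehat{P}$ other
than $\widehat{P}$ are lattices.
\end{theorem}

The assumption in the converse cannot be omitted (Example~\ref{ex:digon}).
Our last theorem settles the other two specific problems in
\cite[Section~5]{AK18}; part (b) gives a negative answer to Question~5.3.

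\begin{theorem} \label{thm:rest}
{\rm (a)} The poset of nonempty injective words on $n \ge 2$ letters has
edgewise Cohen--Macaulay connectivity two.

{\rm (b)} There is an edgewise $2$-Cohen--Macaulay poset whose M\"obius
function takes the value zero. For an edgewise $2$-Cohen--Macaulay poset $P$,
the M\"obius function of $\widehat{P}$ is nowhere zero if and only if $P$ has
no three-element closed interval.
\end{theorem}

Section~\ref{sec:pre} collects the tools we use. The four theorems are proven,
in order, in Sections~\ref{sec:res}--\ref{sec:words}. Section~\ref{sec:rem}
discusses their limits.

\section{Preliminaries}
\label{sec:pre}

This section sets up conventions and lists known results; see \cite{Wa07}
for undefined terms. Posets and complexes are finite, and homology is taken
over a fixed field $\kk$.

\medskip
\noindent
\textbf{Simplicial complexes}. A complex is \emph{$m$-acyclic} if its reduced
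homology vanishes in all degrees $i \le m$. Here
$\wH_{-1}(\{\varnothing\}) = \kk$. By the K\"unneth formula, the join of a
$(p-1)$-acyclic and a $(q-1)$-acyclic complex is $(p+q)$-acyclic. By the
Mayer--Vietoris sequence, attaching a cone to an $m$-acyclic complex along an
$(m-1)$-acyclic subcomplex yields an $m$-acyclic complex.

A pure complex is \emph{vertex decomposable} if it is a simplex (possibly
$\{\varnothing\}$), or if it has a vertex whose link is vertex decomposable
and whose deletion is vertex decomposable of the same dimension as the
complex. This property passes to links and joins and implies shellability
\cite{PB80}.

\medskip
\noindent
\textbf{Partially ordered sets}. Properties of the order complex $\Delta(P)$
are attributed to $P$. The rank of a graded poset is the length of its maximal
chains; the empty poset has rank $-1$. A graded poset $P$ is
\emph{Cohen--Macaulay} if each open interval of $\widehat{P}$, of rank $r$
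say, is $(r-1)$-acyclic. It is \emph{Gorenstein*} if, in addition, each such
interval has $\wH_r \cong \kk$. If a Gorenstein* poset of rank $r$ is
partitioned into induced subposets $A$ and $B$, then Alexander duality
\cite[Sections~70--71]{Mu84} gives
\begin{equation} \label{eq:alex}
\wH_i(A) \ \cong \ \wH^{r-1-i}(B).
\end{equation}
A lattice is \emph{relatively atomic} if all its closed intervals are atomic;
it then has no three-element closed interval. Note that a closed interval
$I \subseteq P$ is gated exactly when every nonempty set
$I \cap P_{\ge u}$ has a minimum and every nonempty set $I \cap P_{\le u}$
has a maximum. In particular, intervals of rank at most one are gated.

\medskip
\noindent
\textbf{Recursive atom orderings}. Let $L$ be bounded and graded. An ordering
$p_1,\dots,p_N$ of its atoms is \emph{recursive} if $\rank(L) \le 1$, or if
for every $j$:
\begin{itemize}
\itemsep=0pt
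\item[(R1)] $[p_j,\hat{1}]$ has a recursive atom ordering which begins with
those of its atoms that lie above some $p_i$ with $i<j$;
\item[(R2)] if $y > p_j$ lies above some $p_i$ with $i<j$, then some
$z \le y$ which covers $p_j$ lies above some $p_h$ with $h<j$.
\end{itemize}
If such an ordering exists, then $L$ is CL-shellable \cite[Theorem~3.2]{BW83}
and therefore $\overline{L}$ is vertex decomposable \cite[Theorem~11.6]{BW97}.

\section{Resilient posets}
\label{sec:res}

The aim of this section is to establish Theorem~\ref{thm:main}. For a closed
interval $I$ of a poset $R$, let $\Delta(R;I)$ be the complex of chains of $R$
with at most one element in $I$. The first lemma and its proof are adapted
from \cite[Lemma~4.1]{AK18}.

\begin{lemma} \label{lem:order}
Suppose that $\widehat{P}$ is graded and has no three-element closed interval.
Let $I \subseteq P$ be gated and $Q = P \ominus I$. Then $Q$ is graded of the
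same rank as $P$ and $\Delta(Q) = \Delta(P;I)$.
\end{lemma}

\pf Distinct elements of $I$ are incomparable in $Q$, since every saturated
chain between them lies in $I$. It suffices to show that any $u<v$ in
$\widehat{P}$, not both in $I$, are joined by a saturated chain with no edge
in $I$. We use induction on the rank of $[u,v]$, the case of rank one being
trivial. By duality, assume that $u \notin I$. At least two elements of
$(u,v)$ cover $u$. They cannot both lie in $I$, for then the minimum of
$I \cap [u,v]$ would be $u$. Choose one outside $I$ and apply the induction
hypothesis to it and $v$. \qed

The following decomposition underlies Theorems~\ref{thm:main}
and~\ref{thm:vd}. It rebuilds the whole filter generated by the interval,
starting from the top.

\begin{lemma} \label{lem:decomp}
Let $I = [a,b]$ be a closed interval of a poset $R$. List $R_{\ge a}$ as
$x_1,\dots,x_m$ so that $x_i > x_j$ implies $i<j$. Let $\Gamma_i$ be obtained
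from $\Delta(R;I)$ by deleting the vertices $x_{i+1},\dots,x_m$. Then
$\Gamma_0 = \Delta(R \sm R_{\ge a})$ and the link of $x = x_i$ in $\Gamma_i$ is
\begin{equation} \label{eq:link}
\Delta(R_{<x} \sm R_{\ge a}) \, * \, \Delta(R_{>x} \sm R_{\le b}).
\end{equation}
\end{lemma}

\pf The first claim holds because $I \subseteq R_{\ge a}$. The vertices of
$\Gamma_i$ below $x$ form the set $R_{<x} \sm R_{\ge a}$, which misses $I$,
and those above $x$ form $R_{>x}$. If $x \le b$, then $x \in I$, so a chain
through $x$ is a face exactly when it avoids
$R_{>x} \cap I = R_{>x} \cap R_{\le b}$. If $x \not\le b$, then this set is
empty and there is no restriction. \qed

\pf[Proof of Theorem~\ref{thm:main} (a)]
Resilience, applied to open intervals of rank zero, excludes three-element
closed intervals from $\widehat{P}$. Thus Lemma~\ref{lem:order} applies to
$Q = P \ominus I$. Let $u<v$ in $\widehat{Q}$, let $R = (u,v)$ be the
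corresponding interval of $\widehat{P}$ and set $r = \rank(R)$. We must show
that the interval $(u,v)_Q$ of $\widehat{Q}$ is $(r-1)$-acyclic. Only the
resilience of $R$ will be used.

If $I \cap [u,v]$ has at most one element, then $(u,v)_Q = R$. Otherwise
$I \cap [u,v] = [a,b]$ for some $a<b$. If $a=u$, then $b<v$ and
$(u,v)_Q = R \sm (u,b]$ is $(r-1)$-acyclic by assumption. The case $b=v$ is
dual.

In the remaining case $[a,b] \subseteq R$, and the order complex of $(u,v)_Q$
is $\Delta(R;[a,b])$. Apply Lemma~\ref{lem:decomp}. The complex $\Gamma_0$ is
$(r-1)$-acyclic by resilience. Given $x = x_i$, let $p$ and $q$ be the ranks
of $(u,x)$ and $(x,v)$, so that $p+q = r-2$. The first poset in
(\ref{eq:link}) is $(u,x)$ if $x=a$ and $(u,x) \sm [a,x)$ otherwise, so it is
$(p-1)$-acyclic. The second is $(x,v) \sm (x,b]$ if $x<b$ and $(x,v)$
otherwise, so it is $(q-1)$-acyclic. Hence $\Gamma_i$ arises from
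$\Gamma_{i-1}$ by attaching a cone along an $(r-2)$-acyclic subcomplex. By
induction, every $\Gamma_i$ is $(r-1)$-acyclic. \qed

\begin{remark} \rm
Taking $a=b$ in the last paragraph shows that
$\Gamma_{m-1} = \Delta(R \sm \{a\})$ is $(r-1)$-acyclic. Thus resilient posets
are doubly Cohen--Macaulay. By Theorem~\ref{thm:vd}, this applies to
noncrossing partitions of every finite type; types $A$ and $B$ are treated
in \cite{KK11}.
\end{remark}

\begin{lemma} \label{lem:product}
Let $L$ and $L'$ be bounded posets of positive rank. If their proper parts are
resilient, then so is that of $L \times L'$.
\end{lemma}

\pf For a bounded graded poset $J$ and $c \in J$, let $H_*(J,c)$ be the
homology of the pair
\[ \bigl( \Delta(J), \ \Delta(J \sm \{\hat{0}\}) \cup
   \Delta(J \sm J_{\ge c}) \bigr). \]
If $c > \hat{0}$, then these three complexes are cones and the last two meet
in $\Delta(\overline{J} \sm J_{\ge c})$, so
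$H_j(J,c) \cong \wH_{j-2}(\overline{J} \sm J_{\ge c})$. If
$c = \hat{0} < \hat{1}$, then $H_*(J,c) = 0$. Therefore $\overline{L}$ is
resilient if and only if $H_*(J,c)$ is concentrated in degree $\rank(J)$ for
every closed interval $J$ of $L$ or of its dual, and every $c \in J$. (The
case in which $c$ is the maximum of $J$ expresses Cohen--Macaulayness.)

The order complex of a union of two ideals, or of two filters, is the union
of their order complexes. Hence the standard homeomorphism
$|\Delta(J \times J')| \cong |\Delta(J)| \times |\Delta(J')|$ identifies the
pair for $(J \times J',(c,c'))$ with the product of the pairs for $(J,c)$ and
$(J',c')$. The K\"unneth formula finishes the proof. \qed

\pf[Proof of Theorem~\ref{thm:main} (b)]
The empty poset $\overline{B_1}$ is resilient, so (i) implies (ii) by
Lemma~\ref{lem:product} and part (a). Clearly (ii) implies (iii). Assume
(iii). Then $\overline{L}$ is Cohen--Macaulay, since $L$ is an interval of
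$L \times B_1$, and Lemma~\ref{lem:order} applies to
$\overline{L \times B_1}$. Write $B_1 = \{0,1\}$ and let $u<c<v$ in $L$. After
the edges of $[(u,1),(c,1)]$ are deleted, the open interval from $(u,1)$ to
$(v,1)$ is a copy of $(u,v) \sm (u,c]$. After those of $[(c,0),(v,0)]$ are
deleted, the open interval from $(u,0)$ to $(v,0)$ is a copy of
$(u,v) \sm [c,v)$. Both deletions take place in the proper part, so both
posets are Cohen--Macaulay of the same rank as $(u,v)$. \qed

\section{Polytopes, geometric lattices and noncrossing partitions}
\label{sec:vd}

To deduce Theorem~\ref{thm:vd} from Lemma~\ref{lem:decomp}, we need to delete
principal ideals and filters without losing vertex decomposability.

\begin{lemma} \label{lem:rao}
Let $L$ be a graded atomic lattice and $b \in \overline{L}$. If $L$ has a
recursive atom ordering in which the atoms of $L_{\le b}$ come last, then
$\overline{L} \sm L_{\le b}$ is vertex decomposable of the same rank as
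$\overline{L}$.
\end{lemma}

\pf By atomicity, $L \sm L_{\le b}$ is the filter generated by the atoms
outside $L_{\le b}$. Adding $\hat{0}$ to it gives a bounded graded poset of
the same rank as $L$. Its atoms form an initial segment of the given ordering,
and this segment inherits (R1) and (R2). \qed

Most of the work concerns noncrossing partitions. Let $W$ be a finite real
reflection group with identity $e$ and positive roots $\Phi^+$, and write
$t_\alpha$ for the reflection with root $\alpha$. Let $c$ be the product of
the simple reflections in some order. The lattice $\NC(W)$ is the interval
$[e,c]$ in the absolute order, graded by reflection length. For
$w \in \NC(W)$, let $M(w)$ be the image of $w-e$, let
$\Phi^+_w = \Phi^+ \cap M(w)$, and let $W_w$ be the parabolic subgroup with
positive system $\Phi^+_w$. We use the following facts; see
\cite[Chapter~2]{Ar09} and \cite[Sections~2 and~3.1]{BJ19}.
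\begin{itemize}
\itemsep=0pt
\item[(N1)] The atoms of $[e,w]$ are the $t_\alpha$ with
$\alpha \in \Phi^+_w$, and $v \le w$ if and only if
$\Phi^+_v \subseteq \Phi^+_w$. In particular, $\NC(W)$ is atomic.
\item[(N2)] Left multiplication by $v^{-1}$ maps $[v,w]$ isomorphically onto
$[e,v^{-1}w]$, and $v^{-1}w \le w$. These intervals are self-dual.
\item[(N3)] The element $w$ is the product of the simple reflections of
$W_w$, each taken once, in some order. A subword with $k$ letters of this
product is an element of $[e,w]$ of rank $k$.
\end{itemize}
Shellability of $\NC(W)$ was proven in \cite{ABW07} using reflection orders
compatible with $c$, and these are recursive atom orderings \cite{Mue14}. We
need more freedom in choosing the order. Call an ordering
$\alpha_1,\dots,\alpha_N$ of $\Phi^+_w$ a \emph{peeling} if no $\alpha_j$ lies
in the convex cone spanned by $\alpha_{j+1},\dots,\alpha_N$.

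For any convex cone $K$ there is a peeling in which the roots in $K$ come
last. Indeed, at each step the roots not yet listed span a pointed cone. If
they do not all lie in $K$, then some extreme ray of that cone is not
contained in $K$, and we list its root next. Once they all lie in $K$, any
extreme ray will do.

\begin{lemma} \label{lem:simple}
Let $y \in \NC(W)$ and let $t \le y$ be a reflection. If
$t(\Phi^+_{ty}) \subseteq \Phi^+$, then $t$ is a simple reflection of $W_y$.
\end{lemma}

\pf We work in the Bruhat order of $W_y$. Let $g = th$ with
$e \ne h \in W_{ty}$. Some $\gamma \in \Phi^+_{ty}$ satisfies
$h(\gamma) \in -\Phi^+_{ty}$. Then $g(\gamma)$ is negative, so $g t_\gamma$ is
an element of $tW_{ty}$ below $g$. Starting from $y = t(ty)$ and repeating
this step, we find that $t$ is weakly below $y$. By (N3) and the subword
property, $t$ is a subword of the product in (N3). It has rank one, so this
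subword has one letter. \qed

\begin{proposition} \label{prop:nc}
For $w \in \NC(W)$, every peeling of $\Phi^+_w$ gives a recursive atom
ordering of $[e,w]$.
\end{proposition}

\pf We use induction on the rank of $w$. Fix $j$, put $t = t_{\alpha_j}$ and
let $K$ be the cone spanned by $\alpha_j,\dots,\alpha_N$. No earlier root lies
in $K$. Call $y \in [t,w]$ \emph{late} if it lies above no atom preceding $t$
or, equivalently, if $\Phi^+_y \subseteq K$. By (N2), the atoms of $[t,w]$ are
the elements $z = t t_\beta$ with $\beta \in \Phi^+_{tw}$. We claim that
\begin{equation} \label{eq:late}
t t_\beta \mbox{ is late} \quad \Longleftrightarrow \quad
\beta \in K \cap t(K).
\end{equation}
If $z$ is late, then $\alpha_j$ is not in the cone spanned by the other roots
of $\Phi^+_z$. Thus $t$ is simple in $W_z$ and permutes those other roots,
whence $\beta, t(\beta) \in \Phi^+_z \subseteq K$. Conversely, let
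$\beta, t(\beta) \in K$. Since $\Phi^+_{tz} = \{\beta\}$,
Lemma~\ref{lem:simple} shows that $t$ is simple in $W_z$. If $s$ is the other
simple reflection, then $z = ts$ or $z = st$ by (N3), so the positive root of
$s$ is $\beta$ or $t(\beta)$. Both simple roots of $W_z$ lie in $K$, so $z$ is
late.

Choose a peeling of $\Phi^+_{tw}$ in which the roots in the convex cone
$K \cap t(K)$ come last. By induction it gives a recursive atom ordering of
$[t,w]$, and (\ref{eq:late}) shows that it satisfies (R1).

For (R2), suppose that all atoms of $[t,y]$ are late; we must show that $y$
is late. By (\ref{eq:late}) we have $t(\Phi^+_{ty}) \subseteq K$, so $t$ is
simple in $W_y$ by Lemma~\ref{lem:simple}. For any other simple reflection $s$
of $W_y$, one of $ts$ and $st$ is an atom of $[t,y]$ by (N3). This atom is
late and lies above $s$. Hence all simple roots of $W_y$ lie in $K$, and $y$
is late. \qed

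\pf[Proof of Theorem~\ref{thm:vd}]
We claim that for $b \in \overline{L}$, both $\overline{L} \sm L_{\le b}$ and
$\overline{L} \sm L_{\ge b}$ are vertex decomposable of rank
$d = \rank(\overline{L})$.

Let $L$ be the face lattice of a polytope. There is a generic point lying
beyond exactly those facets which contain the face $b$. A Bruggesser--Mani
shelling \cite{BM71} lists these facets first, and its reverse is a shelling
which lists them last \cite[Lemma~8.10 and Theorem~8.12]{Zi95}. Shellings of a
polytope are recursive atom orderings of the dual of its face lattice
\cite[Theorem~4.3]{BW83}. Thus Lemma~\ref{lem:rao} gives the claim for
$\overline{L} \sm L_{\ge b}$, and polarity gives the other half.

Let $L$ be geometric. Every atom ordering is recursive
\cite[Theorem~5.1]{BW83}, so Lemma~\ref{lem:rao} applies to
$\overline{L} \sm L_{\le b}$. Wachs and Walker \cite{WW86} proved that
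$L \sm L_{\ge b}$ is a geometric semilattice, and that a geometric semilattice
with a maximum adjoined is graded and has a recursive atom ordering. Finally,
$\overline{L} \sm L_{\ge b}$ has rank $d$, because the coatoms of $L$ have
meet $\hat{0}$ and so do not all lie in $L_{\ge b}$.

Let $L = \NC(W)$. Apply Proposition~\ref{prop:nc} to a peeling in which the
roots in $M(b)$ come last. The claim follows from Lemma~\ref{lem:rao} and
self-duality.

Each of the three classes is closed under taking closed intervals, so the
claim holds in every interval of $L$. In particular, $\overline{L}$ is
resilient. By Lemma~\ref{lem:order} we have
$\Delta(\overline{L} \ominus I) = \Delta(\overline{L};I)$. In
Lemma~\ref{lem:decomp} for $R = \overline{L}$, the complex $\Gamma_0$ is vertex
decomposable of dimension $d$ and each link (\ref{eq:link}) is vertex
decomposable of dimension $d-1$. Since $\Gamma_{i-1}$ is the deletion of $x_i$
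from $\Gamma_i$, induction shows that each $\Gamma_i$ is pure of dimension $d$
and vertex decomposable. \qed

\section{Gorenstein* posets}
\label{sec:goren}

This section shows that Alexander duality detects a smallest interval which
is not gated.

\medskip
\pf[Proof of Theorem~\ref{thm:goren}]
For $u<c<v$ in $\widehat{P}$, the posets $[c,v)$ and $(u,c]$ are cones. As in
\cite[Proposition~4.2]{AK18}, their complements in $(u,v)$ are acyclic by
(\ref{eq:alex}). Thus $P$ is resilient and the first statement follows from
Theorem~\ref{thm:main}.

For the converse, let $I = [a,b]$ have least rank among the intervals which
are not gated. We assume that $Q = P \ominus I$ is Cohen--Macaulay of the same
rank as $P$ and derive a contradiction. Maximal chains of $Q$ are then maximal
in $P$, so each open interval of $\widehat{Q}$ has the same rank as the
corresponding interval of $\widehat{P}$.

By duality, we may assume that for some $u \in P$ the set $I \cap P_{\ge u}$
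has minimal elements $m_1,\dots,m_s$ with $s \ge 2$. Choose $u$ maximal with
this property. Then $u \notin I$ and all $m_i$ lie in $(u,b)$. Let $r$ be the
rank of $(u,b)$.

Suppose first that $r \ge 1$. Let $N_i$ be the ideal of $(u,b)$ generated by
$[m_i,b)$. We claim that the $N_i$ are pairwise disjoint. Let $z \in (u,b)$
satisfy $z \le x \in [m_i,b)$ and $z \le x' \in [m_j,b)$. By the choice of
$u$, the set $I \cap P_{\ge z}$ has a minimum, and this minimum is weakly
above some $m_l$. Thus $m_l \le x$ and $m_l \le x'$. The intervals $[a,x]$ and
$[a,x']$ are gated by the choice of $I$, so each contains only one of
$m_1,\dots,m_s$. Hence $i=l=j$, as claimed.

Let $D$ be the ideal of $(u,b)$ generated by its maximal elements outside $I$.
Then $D$ misses $I$ and $(u,b) = D \cup N_1 \cup \cdots \cup N_s$. Since
$(u,b)$ is connected, $D$ is nonempty. Therefore $u<b$ in $Q$ and
$(u,b)_Q = D$. The complement of $D$ in $(u,b)$ is contained in the union of
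the disjoint ideals $N_i$ and contains each $m_i$, so it is disconnected. By
(\ref{eq:alex}) we get $\wH_{r-1}(D) \ne 0$, a contradiction.

Suppose now that $r=0$, so that $(u,b) = \{m_1,m_2\}$. Then
$[u,b] \cap P_{\ge a} = \{m_1,m_2,b\}$ and so $[u,b]$ is not gated. By
minimality $I$ has rank two, that is, $(a,b) = \{m_1,m_2\}$. Let $S = P_{<b}$,
of rank $q$. The poset $D = Q_{<b}$ is the ideal of $S$ generated by its
maximal elements other than $m_1$ and $m_2$. If $z \in S$ and $[z,b]$ has rank
three, then $\Delta((z,b))$ is a cycle and $[z,b]$ is a lattice, so $[z,b]$
has at least three coatoms. Hence $z$, and everything below it, lies in $D$.
It follows that $S \sm D$ consists of $m_1$, $m_2$ and the elements $z$ with
$(z,b) = \{m_1,m_2\}$. Its order complex is a graph which contains the cycle
$a, m_1, u, m_2$. By (\ref{eq:alex}) we get $\wH_{q-2}(D) \ne 0$, again a
contradiction.

Finally, for $a,u \le b$ in $P$, a minimum of $[a,b] \cap P_{\ge u}$ is the
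same as a join of $a$ and $u$ in $[\hat{0},b]$. This and the dual remark show
that all closed intervals of $P$ are gated if and only if $[\hat{0},x]$ and
$[x,\hat{1}]$ are lattices for all $x \in P$. The last statement follows. \qed

\begin{example} \rm
A $2$-connected simple plane graph of minimum degree at least three defines a
regular cell decomposition of the sphere. Its faces and vertex figures are
polygons with at least three sides, so its poset $P$ of nonempty cells is
edgewise strongly Cohen--Macaulay. On the other hand, $\widehat{P}$ is a
lattice only if the graph is $3$-connected.
\end{example}

\section{Injective words and the M\"obius function}
\label{sec:words}

Let $P_n$ be the set of nonempty words on $\{1,\dots,n\}$ without repeated
letters, ordered by subword containment. We identify $\hat{0}$ with the empty
word. The poset $P_n$ is Cohen--Macaulay of rank $d = n-1$
\cite[Theorem~6.1]{BW83}. By an Euler characteristic count, its top Betti
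number is the number of derangements of $n$ letters, which is positive for
$n \ge 2$. The intervals $[\hat{0},w]$ with $w \in P_n$ are Boolean and a word
of length $n-1$ has $n$ covers, so Lemma~\ref{lem:order} applies for $n \ge 2$.

Let $C$ be the vector space with basis all injective words, the empty one
included. Let $\partial_i$ delete the letter $i$, with sign $(-1)^{p-1}$ if
$i$ is in position $p$, and annihilate words without $i$. These operators
anticommute and $\partial = \sum_i \partial_i$ makes $C$ a chain complex. For a
word $u$, let $C_u$ be the quotient of $C$ by the span of the words which do
not contain $u$. Up to a shift in degree, $C_u$ is the augmented cellular
chain complex of the regular cell complex $X_u$ with face poset $(u,\hat{1})$.
Hence it has homology in top degree only.

\begin{lemma} \label{lem:lift}
If $b$ has at least two letters, then every top-degree cycle of $C_b$ is the
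image of a cycle of $C$.
\end{lemma}

\pf Represent the cycle by a combination $z$ of words of length $n$ which
contain $b$. Then $\partial_j z = 0$ for each letter $j$ not in $b$. For a
letter $i$ of $b$ and a word $w$ of length $\ell$ without $i$, set
$\sigma_i(w) = (-1)^\ell \, wi$ if $i$ is the first letter of $b$, and
$\sigma_i(w) = iw$ otherwise. These coning operators satisfy
$\partial_i \sigma_i = 1$ and $\partial_j \sigma_i = -\sigma_i \partial_j$ for
$j \ne i$. Hence $\pi_i = 1 - \sigma_i \partial_i$ satisfies
$\partial_i \pi_i = 0$ and $\partial_j \pi_i = \pi_i \partial_j$ for $j \ne i$.
Applying all the $\pi_i$ to $z$ therefore gives a cycle of $C$. It has the
same image as $z$ in $C_b$, since no word in the image of $\sigma_i$
contains $b$. \qed

\pf[Proof of Theorem~\ref{thm:rest} (a)]
Let $b$ cover $a$ in $P_n$ and set $Q = P_n \ominus [a,b]$. By
Lemma~\ref{lem:order}, $Q$ is graded of rank $d$, and we need only examine the
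intervals $(u,v)_Q$ with $u \le a$ and $b \le v$. Let $r$ be the rank of
$(u,v)$. If $v \ne \hat{1}$, then $[u,v]$ is Boolean and the proof of
Theorem~\ref{thm:main}~(a) shows that $(u,v)_Q$ is $(r-1)$-acyclic.

Let $v = \hat{1}$. The order complex of $(u,v)_Q$ is obtained from the
barycentric subdivision of $X_u$ by removing the open star of the edge
$\{a,b\}$, or of the vertex $b$ if $u=a$. It is a deformation retract of
$X_u \sm \{p\}$, where $p$ is the barycenter of that edge or vertex. The point
$p$ lies in the open cell $b$, and the cells of $X_u$ are simplices. Radial
projection from $p$ shows that the subcomplex $Y$ of cells not containing $b$
is also a deformation retract of $X_u \sm \{p\}$. The chain complex of the
pair $(X_u,Y)$ is $C_b$, so its homology is concentrated in degree $r$. The
map $C \to C_b$ factors through $C_u$, so $\wH_r(X_u) \to H_r(X_u,Y)$ is onto
by Lemma~\ref{lem:lift}. The long exact sequence shows that $Y$ is
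$(r-1)$-acyclic. Thus $P_n$ is edgewise $2$-Cohen--Macaulay, which settles the
case $n=2$.

Let $n \ge 3$ and consider the interval $I = \{1, 21, 13, 213\}$ of rank two.
It is gated, since $1$ is the only common nonempty subword of $21$ and $13$,
and every injective word containing both contains $213$. Suppose that
$\wH_{d-1}(P_n \ominus I) = 0$. In Lemma~\ref{lem:decomp}, the last vertex
$x_m$ is the word $1$ and its link is $\Delta(U)$, where
$U = (P_n)_{>1} \sm I$. Hence $\wH_{d-1}(U) \to \wH_{d-1}(\Gamma_{m-1})$ is
onto. Deleting the letter $1$ defines a retraction $\rho$ of $\Gamma_{m-1}$
onto $\Delta(P')$, where $P' \cong P_{n-1}$ consists of the words without $1$.
Therefore $\rho_* : \wH_{d-1}(U) \to \wH_{d-1}(P')$ is onto.

For $w \in U$, form $g(w)$ by deleting $2$ if it precedes $1$ and deleting $3$
if it follows $1$. Then $g : U \to U$ is order preserving and $g(w) \le w$, so
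$g$ is homotopic to the identity. No word $\rho(g(w))$ contains $23$. Since
$d-1$ is the top degree for $P'$, every $(d-1)$-cycle of $\Delta(P')$ is thus
supported on maximal chains whose top element has $3$ before $2$. By the
symmetry of $P'$, the same holds with $2$ and $3$ interchanged. Hence
$\wH_{d-1}(P') = 0$, which is false. So $P_n$ is not edgewise
$3$-Cohen--Macaulay. \qed

\begin{remark} \rm
Theorem~1.4 of the preprint \cite{KK11} states that $P_n$ is doubly
Cohen--Macaulay, which would give the lower bound at once. That statement
fails for $n \ge 3$: deleting the letter $1$ is a homotopy equivalence from
$P_n \sm \{1\}$ to $P'$, and $\wH_{d-1}(P') \ne 0$.
\end{remark}

\pf[Proof of Theorem~\ref{thm:rest} (b)]
Let $P$ have three levels $\{x_0,x_1,x_2\}$, $\{y_0,y_1,y_2\}$ and
$\{z_0,z_1,z_2\}$, with all cover relations $x_i < y_j$ and $y_j < z_l$
except $x_0 < y_1$ and $y_2 < z_0$. Then $(x_0,z_0) = \{y_0\}$, so
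$\mu(x_0,z_0) = 0$. Let $Q$ be obtained by deleting at most one edge from $P$.
The exchanges $x_i \leftrightarrow z_i$ and $y_1 \leftrightarrow y_2$ reverse
the order, and $z_1 \leftrightarrow z_2$ preserves it. So we may assume that
the deleted edge, if any, contains $z_0$ or $z_2$. Then
$\Delta(Q \sm \{z_0,z_2\})$ is a cone with apex $z_1$ over a connected graph.
Each of $z_0$ and $z_2$ still covers some $y_j$, and every $y_j$ covers $x_1$,
so the links of $z_0$ and $z_2$ are connected graphs of dimension one. Thus
$Q$ is vertex decomposable of rank two, and $P$ is edgewise
$2$-Cohen--Macaulay.

A three-element interval always has M\"obius value zero. Conversely, let $P$
be edgewise $2$-Cohen--Macaulay with no such interval. Then $\widehat{P}$ has
none either: if $(\hat{0},y) = \{x\}$, then $y$ lies on no chain of full
length in $P \ominus [x,y]$, and dually. We show by induction on $r$ that
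$\wH_r((u,v)) \ne 0$ for each open interval $(u,v)$ of $\widehat{P}$ of rank
$r$. This suffices, since $|\mu(u,v)|$ is the dimension of that space. The
cases $r \le 0$ are clear. For $r \ge 1$, choose a cover relation $x<y$ in
$(u,v)$. By Lemma~\ref{lem:order} and our assumption, the complex
$\Delta((u,v);[x,y])$ is $(r-1)$-acyclic. Hence $\wH_r((u,v))$ maps onto
\[ H_r \bigl( \Delta((u,v)), \, \Delta((u,v);[x,y]) \bigr) \ \cong \
   \wH_{r-2} \bigl( \Delta((u,x)) * \Delta((y,v)) \bigr), \]
which is nonzero by induction and the K\"unneth formula. \qed

\section{Remarks}
\label{sec:rem}

The pyramid in Theorem~\ref{thm:main} (b) is needed. Let $L$ be the face
lattice of the graph formed by two triangles with a common vertex. The graph
$\Delta(\overline{L})$ is $2$-edge-connected and has a cut vertex. Thus
$\overline{L}$ is edgewise strongly Cohen--Macaulay but not resilient.

The assumption on intervals of rank three in Theorem~\ref{thm:goren} is needed
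as well.

\begin{example} \label{ex:digon} \rm
Start with the boundary of the simplex on $p,q,r_1,r_2,r_3$ and insert a vertex
$w$ in the edge $pq$, so that each triangle $pqr_i$ becomes a quadrilateral
$x_i$. Split $x_3$ by the edge $wr_3$. For $i=1,2$, subdivide the cell
$pqr_ir_3$ by coning its boundary from an interior point, and let $c_i$ be the
resulting pyramid over $x_i$. Let $b$ be the cell $pqr_1r_2$ and $P$ be the
poset of nonempty cells of this $3$-sphere. The cells are ordered by inclusion
of their vertex sets. Only $x_1,x_2,c_1,c_2,b$ are not simplices, and only they
contain both $p$ and $q$. Inspection of these five cells shows that the
intervals of rank two which are not gated are $[pw,b]$, $[wq,b]$, $[w,x_1]$
and $[w,x_2]$.

Let $I$ be one of them, and let $N$ be the subcomplex of $\Delta(P)$ generated
by the maximal chains with an edge in $I$. For the first two intervals, $N$
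consists of the cone with apex $b$ over the disc $x_1 \cup x_2$, together with
cones with apexes $c_1$ and $c_2$. For the last two, it consists of a cone with
apex $w$, together with cones with apexes $p$ and $q$; the base of the first
cone is the disc formed by the stars of $pw$ and $wq$ in $\Delta(P_{>w})$,
which meet in the arc $c_1,x_1,b,x_2,c_2$. In each case the two further cones
are attached along discs, with disjoint interiors, in the base of the first.
So $N$ is a piecewise linear ball. No element loses all its upper covers or
all its lower covers, so $\Delta(P \ominus I)$ is the closure of the complement
of $N$. This is a $3$-ball by Newman's theorem \cite[Corollary~3.13]{RS72}.
Together with Theorem~\ref{thm:main}~(a), this shows that $P$ is edgewise
$3$-Cohen--Macaulay.
\end{example}

We do not know a formula for the edgewise connectivity which covers all
Gorenstein* posets.

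In the nine-element poset of Section~\ref{sec:words}, the graph
$\Delta((x_0,\hat{1}))$ has the leaf $z_0$. Hence edgewise
$2$-Cohen--Macaulayness need not pass to open intervals, and
\cite[Proposition~3.3~(c)]{AK18}, which we have not used, requires an
additional hypothesis. That poset does have nonzero top homology, so the
following weaker form of \cite[Question~5.3]{AK18} remains.

\begin{question}
Can an edgewise $2$-Cohen--Macaulay poset be acyclic?
\end{question}

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{Ar09}
D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of
Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem{ABW07}
C.A.~Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing
partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem{AK18}
C.A.~Athanasiadis and M.~Kallipoliti, \emph{Edgewise Cohen--Macaulay
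connectivity of partially ordered sets}, Math. Scand. \textbf{122} (2018),
5--17. Statements are cited from arXiv:1504.04062, version of November 2015.

\bibitem{Ba82}
K.~Baclawski, \emph{Cohen--Macaulay connectivity and geometric lattices},
European J. Combin. \textbf{3} (1982), 293--305.

\bibitem{BJ19}
P.~Biane and M.~Josuat-Verg\`es, \emph{Noncrossing partitions, Bruhat order and
the cluster complex}, Ann. Inst. Fourier \textbf{69} (2019); arXiv:1801.06078.

\bibitem{BW83}
A.~Bj\"orner and M.L.~Wachs, \emph{On lexicographically shellable posets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW97}
A.~Bj\"orner and M.L.~Wachs, \emph{Shellable nonpure complexes and posets II},
Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and
spheres}, Math. Scand. \textbf{29} (1971), 197--205.

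\bibitem{KK11}
M.~Kallipoliti and M.~Kubitzke, \emph{A poset fiber theorem for doubly
Cohen--Macaulay posets and its applications to non-crossing partitions and
injective words}, arXiv:1101.5770.

\bibitem{Mue14}
H.~M\"uhle, \emph{On reflection orders compatible with a Coxeter element},
arXiv:1405.3522.

\bibitem{Mu84}
J.R.~Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem{PB80}
J.S.~Provan and L.J.~Billera, \emph{Decompositions of simplicial complexes
related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980),
576--594.

\bibitem{RS72}
C.P.~Rourke and B.J.~Sanderson, \emph{Introduction to Piecewise-Linear
Topology}, Springer, 1972.

\bibitem{Wa07}
M.L.~Wachs, \emph{Poset topology: tools and applications}, in Geometric
Combinatorics, IAS/Park City Math. Ser. \textbf{13}, Amer. Math. Soc., 2007,
497--615.

\bibitem{WW86}
M.L.~Wachs and J.W.~Walker, \emph{On geometric semilattices}, Order \textbf{2}
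(1986), 367--385.

\bibitem{Zi95}
G.M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
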